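\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem*{example*}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\title{When the Multiplicity is One:\\ Tempered against Arbitrary Representations\\ of Real Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

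\begin{document}
\maketitle

\section*{Summary}
Let $H\subset G$ be real unitary groups in $n$ and $n+1$ variables, and let $\Pi$ and $\Pi'$ be irreducible representations of $G$ and $H$. The space $\Hom_H(\Pi,\Pi')$ has dimension at most one. The local Gan--Gross--Prasad theorem tells when it is non-zero, provided that both $L$-parameters are generic.

We give an explicit answer when one of the two representations is a discrete series or a limit of discrete series and the other is \emph{arbitrary}. The same answer holds with Plancherel almost every tempered representation in place of the discrete series. In particular, we list all irreducible quotients of the restriction to $H$ of any discrete series of $G$.

The root number condition of Gan, Gross and Prasad is no longer sufficient. The main additional condition is a matching condition for a word of brackets, which is read off the Langlands parameter.

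\setcounter{section}{-1}
\section{Introduction}

Let $V=W\oplus\C e$ be an orthogonal sum of non-degenerate Hermitian spaces, with $\dim W=n$ and $\eps:=\langle e,e\rangle=\pm1$. Put $G:=\U(V)$ and $H:=\U(W)$. By a representation we mean a smooth admissible Fr\'echet representation of moderate growth and finite length. For irreducible $\Pi$ and $\Pi'$ one has
$$\dim\Hom_H(\Pi,\Pi')\le 1 .$$
This is the case, proven in \cite{SZ}, of the multiplicity one theorems \cite{AGRS,AG,SZ}. Gourevitch's thesis \cite{Gou} singles out the next problem: to decide between $0$ and $1$. For generic $L$-parameters the answer was conjectured in \cite{GGP1} and established in \cite{He,BP,Xue1,Xue2}. Here we drop every assumption of genericity, unitarity or regularity on one of the two representations.

To state the result we recall the Langlands classification. For $a,b\in\C$ with $a+b\in\Z$, let $\chi_{a,b}(z):=z^a\bar z^{-b}$, a character of $\C^\times$. Its \textbf{exponent} is $\re(a-b)$. For a unitary group in $N$ variables, call a number \textbf{good} if it lies in $\frac{N-1}2+\Z$, and call $\chi_{a,b}$ good if $a$ and $b$ are. Every irreducible representation $\pi$ is the unique irreducible quotient of a standard module
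\begin{equation}\label{std}
\chi_{a_1,b_1}\times\dots\times\chi_{a_r,b_r}\rtimes\pi_0 .
\end{equation}
Here induction is normalized, the exponents are non-negative and weakly decreasing, the good characters have positive exponent, and $\pi_0$ is a limit of discrete series of some $\U(p_0,q_0)$. (We count discrete series among their limits.) The Harish-Chandra parameter of $\pi_0$ is a weakly increasing sequence of good numbers, of which $p_0$ are labelled $+$ and $q_0$ are labelled $-$. The labels alternate along equal numbers.

We call these labelled numbers the \textbf{signs} of $\pi$. The \textbf{arcs} of $\pi$ are the intervals $[b_i,a_i]$ with $\chi_{a_i,b_i}$ good. The infinitesimal character of $\pi$ is the multiset formed by all the $a_i$, all the $b_i$ and the signs. We call its elements the \textbf{entries} of $\pi$.

The \textbf{bracket word} of $\pi$ is obtained by going along the real line and writing
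\begin{itemize}
\item \texttt{(} at the left end of each arc and \texttt{)} at its right end,
\item \texttt{)(} at each sign that lies in the interior of some arc.
\end{itemize}
At a common point, right ends are written first, then signs, then left ends. Match the brackets in the usual way. Each matched \textbf{pair} spans an open interval, possibly empty. The pairs are in general different from the arcs.

Now suppose that one of $\Pi,\Pi'$ is tempered. Denote it by $\tau$ and denote the other by $\pi$. We refer to the signs of $\tau$ as \textbf{marks}. We say that $\pi$ and $\tau$ are \textbf{non-resonant} if no non-good entry of $\pi$ differs from an entry of $\tau$ by an element of $\hf+\Z$. This is automatic if $\tau$ is a limit of discrete series, and also if all entries of $\pi$ are good. For any fixed $\pi$ it holds for Plancherel almost every $\tau$.

\begin{introtheorem}\label{Main}
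Let $\pi$ and $\tau$ be as above and non-resonant. Then $\Hom_H(\Pi,\Pi')\neq0$ if and only if the following four conditions hold.
\begin{itemize}
\item[\rm(G)] For any two non-good characters in the standard module of $\pi$, with indices $i\ne j$, the representations $\chi_{a_i,b_i}\times\chi_{a_j,b_j}$ and $\chi_{a_i,b_i}\times\chi_{b_j,a_j}$ of $\GL_2(\C)$ are irreducible.
\item[\rm(S)] List the signs of $\Pi$ and $\Pi'$ together in increasing order. The $k$-th label is $(-1)^{k-1}\eps$ if it belongs to $\Pi$, and $(-1)^k\eps$ if it belongs to $\Pi'$.
\item[\rm(N)] No arc of $\pi$ lies in the interior of another arc of $\pi$.
\item[\rm(M)] One can choose distinct marks, one inside each pair of the bracket word of $\pi$.
\end{itemize}
\end{introtheorem}

Marks are counted with multiplicity. If $\pi$ has no arcs, then (G) says that its parameter is generic and (S) is the Gan--Gross--Prasad rule.

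\begin{example*}
Let $\pi$ be a representation of $\U(3,2)$ with entries $\lambda_1<\dots<\lambda_5$, arcs $[\lambda_1,\lambda_4]$ and $[\lambda_2,\lambda_5]$, and a sign at $\lambda_3$. Its bracket word is {\rm\texttt{(()())}}. Condition {\rm(M)} asks for a mark in $(\lambda_2,\lambda_3)$, a mark in $(\lambda_3,\lambda_4)$, and a third mark anywhere in $(\lambda_1,\lambda_5)$.
\end{example*}

\subsection{The techniques and the structure of the proof}

The orbit method for invariant distributions computes $H$-maps from induced representations. The difficulty is to decide whether such a map factors through the Langlands quotient, since the kernel of the quotient map has no simple description. We never describe this kernel.

Instead we shrink the arcs of $\pi$ one step at a time. At each step $\pi$ occurs in the middle layer of a wall-crossing of a simpler representation $\pi_1$. Starting from an $H$-map on $\pi_1$, we construct one on the wall-crossing. The Key Lemma (Lemma \ref{Key}) shows that the new map kills the bottom layer and is non-zero on $\pi$. Its proof combines the Capelli identity, a Hecke relation, and the absence of invariant distributions on a closed orbit. Each step needs a mark in the right place, and (M) is exactly what allows us to continue until no arcs remain.

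The necessity of (S) and (N) is proven with invariant distributions. For (M), we show that a shortage of marks would let us translate $\pi$ to a very singular infinitesimal character without killing it. The same shrinking process shows that this is impossible.

\subsection{Remarks}

Theorem \ref{Main} is not the full branching law. We do not treat pairs in which neither representation is tempered, nor resonant pairs.

Beyond generic parameters, the problem has been studied for orthogonal groups of real rank one in \cite{KS1}, for $p$-adic general linear groups in \cite{Cha}, and for $L$-packets of Arthur type in \cite{GGP3,CCW}. For $\U(p,q)$, the closest works are \cite{He}, where both representations are discrete series, and \cite{HKS,KS2}, which treat certain families of modules $A_{\mathfrak q}(\lambda)$.

Several of our tools are borrowed. The idea of translating $H$-maps, and the principle that the multiplicity depends only on how the two infinitesimal characters interleave, are due to Harris, Kobayashi and Speh \cite{HKS,KS2,Kob}. Lemma \ref{Cap} is a form of their scalar identity that remains useful at singular infinitesimal character. The operator $X$ and the Hecke relation come from \cite{AS,CR}. The orbit analysis of \S\ref{SecOrb} follows the method of \cite{MW,JSZ,Xue2,Che}. What is new is condition (M), the Key Lemma, and the resulting necessary and sufficient criterion.

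\subsection{Applications}

Taking $\tau=\Pi$ gives the quotient branching law for discrete series.

\begin{introcorollary}
Let $\Pi$ be a discrete series representation of $G$, or a limit of such. The irreducible quotients of $\Pi|_H$ are exactly the irreducible representations of $H$ that satisfy {\rm(G)}, {\rm(S)}, {\rm(N)} and {\rm(M)}, where the marks are the entries of the Harish-Chandra parameter of $\Pi$. Each occurs once.
\end{introcorollary}

An irreducible finite-dimensional representation of $\U(p,q)$ has only good entries and has $\min(p,q)$ arcs, each inside the next. Hence we obtain the following.

\begin{introcorollary}
If $H$ has real rank at least two, then no irreducible tempered representation of $G$ has a non-zero finite-dimensional quotient on restriction to $H$.
\end{introcorollary}

\subsection{Structure of the paper}
Section \ref{Tools} collects the known results that we use and develops the tools. Section \ref{Proof} proves Theorem \ref{Main}.

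\section{Tools}\label{Tools}

\subsection{Conventions}\label{Conv}
\begin{itemize}
\item For representations $M$ of $G$ and $N$ of $H$ put $B(M,N):=\Hom_H(M,N)$. This space is finite-dimensional by \cite{SZ}.
\item Let $e^*:V\to\C$ be the functional with kernel $W$ and $e^*(e)=1$. Both $e$ and $e^*$ are $H$-invariant.
\item Complex conjugation in an orthonormal basis containing $e$ is an automorphism of $G$ that preserves $H$. It exchanges $V$ and $V^*$, negates all entries and keeps the labels of signs. We call it the \textbf{mirror symmetry}. Passing to the contragredient has the same effect on the data of an irreducible representation.
\item The representation $\chi_{a,b}\times\chi_{a',b'}$ of $\GL_2(\C)$ is reducible if and only if $a-a'$ and $b'-b$ are non-zero integers of the same sign. If it is irreducible, the two factors may be interchanged. If both integers are positive, there is an exact sequence
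\begin{equation}\label{GL2}
0\to\chi_{a,b'}\times\chi_{a',b}\to\chi_{a,b}\times\chi_{a',b'}\to L\to0
\end{equation}
with $L$ irreducible and finite-dimensional. For $t>0$, the eigenvalues of $\mathrm{diag}(t,1)$ on $L$ are powers $t^u$ with $\re u\ge\re(a'-b')+1$.
\item A character $\chi_{a,b}$ is \textbf{in general position} if $a$ and $b$ are not congruent modulo $\hf\Z$ to $0$ or to any other entry under consideration. Such a character may be interchanged with any other factor of an induced representation, and $\chi_{a,b}\rtimes M$ is irreducible if $M$ is \cite{SV}.
\end{itemize}

We use the local Gan--Gross--Prasad theorem in the following form. See \cite{He} for discrete series, \cite{Xue1} for tempered parameters, \cite{Xue2,Che} for generic parameters, and \cite{GGP2} for the expression of the root numbers in terms of signs.

\begin{theorem}\label{GGP}
Suppose that $\Pi$ and $\Pi'$ have no arcs and both satisfy {\rm(G)}. Then their standard modules are irreducible, and $B(\Pi,\Pi')\ne0$ if and only if {\rm(S)} holds.
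\end{theorem}

\subsection{Translation functors}\label{SecTr}

The complexified Lie algebra of $G$ is $\mathfrak{gl}(V)$. Let $e_{ij}$ be the matrix units in a basis adapted to $W\oplus\C e$. Define a $G$-endomorphism of $M\otimes V$ by
$$X:=\sum_{i,j}e_{ij}\otimes e_{ji}+\frac{n+1}2 .$$
Let $E_cM$ be its generalized eigenspace for the eigenvalue $c$. If $M$ has generalized infinitesimal character $\lambda$, then $E_cM$ is the component of $M\otimes V$ in which one entry $c-\hf$ of $\lambda$ is replaced by $c+\hf$. Similarly, $F_cM$ is the component of $M\otimes V^*$ in which one entry $c+\hf$ is replaced by $c-\hf$. The functors $E_c$ and $F_c$ are exact and biadjoint. We use the same letters for the corresponding functors of $H$.

The \textbf{partner} $a^*$ of an entry $a$ is defined by $a_i^*=b_i$ and $b_i^*=a_i$, each sign being its own partner. Suppose that the entries of $\pi$ in some class modulo $\Z$ are distinct. Two consecutive entries $a<a'$ of this class form a \textbf{descent} if they are signs with equal labels, or if $a^*>a'^*$. There is one exception: two non-good entries that are partners of each other do not form a descent. The descents make up the $\tau$-invariant of $\pi$.

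The next theorem restates standard results for unitary groups. See \cite[Chapters 7 and 8]{Vog1}, where standard modules are dual to ours, and \cite{Vog2} for the semisimplicity in (iii). The combinatorics of arcs and signs is that of clans \cite{Yam}.

\begin{theorem}\label{Vogan}
$ $
\begin{itemize}
\item[\rm(i)] Move the distinct entries of a class by the functors $E_c,F_c$, one at a time, preserving their order. Then an irreducible representation goes to the irreducible representation with the moved data. If consecutive entries are allowed to collide, the same holds, unless a descent collides, in which case the result is zero. Every irreducible representation is obtained in this way from one whose entries in the class are distinct.

\item[\rm(ii)] Let $\pi$ have good entries $\lambda_1<\dots<\lambda_s$. There are virtual representations $\Theta(\mu)$, indexed by $s$-tuples of good numbers, such that $\Theta(\lambda)=[\pi]$ and $E_c\Theta(\mu)$ is the sum of the $\Theta(\mu')$ over all $\mu'$ obtained by raising one coordinate $c-\hf$ of $\mu$ by $1$. The same holds for $F_c$ and lowering. If $\lambda_i,\lambda_{i+1}$ is a descent, then $\Theta$ is antisymmetric in $\mu_i,\mu_{i+1}$.

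\item[\rm(iii)] Let the good entries of $\pi$ be distinct, and let $c-\hf,c+\hf$ be a good descent that does not consist of two signs. If the two entries form an arc, let $\pi_1$ be obtained by replacing it with two opposite signs, in either order. Otherwise let $\pi_1$ be obtained by interchanging the roles of the two entries. Let $\Delta,\Delta_1$ be the standard modules of $\pi,\pi_1$, and put $\theta:=E_cF_c$.

Then $E_c\pi_1$ and $F_c\pi_1$ are irreducible. The socle and the cosocle of $\theta\pi_1$ are both isomorphic to $\pi_1$. The middle layer $\operatorname{rad}(\theta\pi_1)/\operatorname{soc}(\theta\pi_1)$ is semisimple, contains $\pi$, and does not contain $\pi_1$. The counit $\kappa:\theta\Delta_1\to\Delta_1$ is onto, and its kernel is a quotient of $\Delta$.
\end{itemize}
\end{theorem}

For good entries, the last assertion of (i) is explicit. Separate equal entries in the order right ends, signs, left ends. Keep the given order of the signs, and order ends of the same kind as their partners are ordered. No descent then appears among the separated entries.

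\subsection{The Capelli identity and translation of $H$-maps}

For $\phi\in B(M,N)$ and a fixed $c$ put
$$\phi^+:=(\phi\otimes e^*)|_{E_cM}\in B(E_cM,N),\qquad
\phi^-:=(\phi\otimes e)|_{F_cM}\in B(F_cM,N).$$
Both operations are natural in $M$. In the rest of this subsection $M$ and $N$ have infinitesimal characters $\lambda$ and $\nu$. We denote by $k$ the multiplicity of $c-\hf$ in $\lambda$, and by $l$ the multiplicity of $c$ in $\nu$.

\begin{lemma}\label{Cap}
For $\phi\in B(M,N)$ and $v\in M$ we have
$$(\phi\otimes e^*)\big((z-X)^{-1}(v\otimes e)\big)=f(z)\,\phi(v),\qquad
f(z):=\frac{\prod_{j=1}^n(z-\nu_j)}{\prod_{i=1}^{n+1}(z-\lambda_i-\hf)} .$$
\end{lemma}
\begin{proof}
View $z-X$ as a matrix over the enveloping algebra. The map $v\mapsto(1\otimes e^*)(z-X)^{-1}(v\otimes e)$ is the action of the last diagonal entry of the inverse matrix. By Cramer's rule for Capelli determinants \cite[\S1.9 and Chapter 7]{Mol}, this entry is $C_W(z)C_V(z)^{-1}$. Here $C_V(z)$ is central in $U(\mathfrak{gl}(V))$ and acts on $M$ by $\prod(z-\lambda_i-\hf)$, while $C_W(z)$ is central in $U(\mathfrak{gl}(W))$ and acts on $N$ by $\prod(z-\nu_j)$. Finally, $\phi$ commutes with $C_W(z)$.
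\end{proof}

\begin{proposition}\label{Dim}
$\dim B(E_cM,N)-\dim B(M,F_{c-1/2}N)=(k-l)\dim B(M,N)$.
\end{proposition}
\begin{proof}
The operator $X$ acts by composition on the space
$$B(M\otimes V,N)=B(M,N\otimes W^*)\oplus B(M,N).$$
Its generalized $c$-eigenspace is $B(E_cM,N)$. Let $X'$ be its diagonal block on the first summand. By $H$-equivariance, $X'$ is induced by the endomorphism $-\sum_{i,j\le n}e_{ij}\otimes e_{ji}-\frac{n-1}2$ of $N\otimes W^*$. On the component where $\nu_j$ is lowered, this endomorphism has the single eigenvalue $\nu_j$. So the generalized $c$-eigenspace of $X'$ is $B(M,F_{c-1/2}N)$.

By Lemma \ref{Cap}, the diagonal block of $(z-X)^{-1}$ on the second summand is the scalar $f(z)$. Jacobi's identity for complementary minors gives
$$\det(z-X')/\det(z-X)=f(z)^{\dim B(M,N)} .$$
Compare the orders of the two sides at $z=c$.
\end{proof}

\begin{corollary}\label{Stab}
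$ $
\begin{itemize}
\item[\rm(i)] If an entry of multiplicity one in $\lambda$ or in $\nu$ is moved by $\pm1$, without passing an entry of the other, then $\dim B$ does not change.
\item[\rm(ii)] If $k>l$ and $B(M,N)\ne0$, then $B(E_cM,N)\neq0$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (ii) is immediate. Part (i) consists of the cases $(k,l)=(1,0)$ and $(0,1)$ and their mirror images.
\end{proof}

\begin{corollary}\label{Res}
Let $(k,l)=(2,1)$ and let $p:M\otimes V\to E_cM$ be the projection. If $0\neq\phi\in B(M,N)$, then $\phi^+\ne0$ and $\phi^+\big((X-c)p(v\otimes e)\big)=0$ for all $v\in M$.
\end{corollary}
\begin{proof}
The function $f$ has a simple pole at $c$. In Lemma \ref{Cap}, take the coefficients of $(z-c)^{-1}$ and $(z-c)^{-2}$.
\end{proof}

\subsection{Invariant distributions on isotropic Grassmannians}\label{SecOrb}

In this subsection $\tau$ is an irreducible tempered representation of $H$.

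Let $Y\subset V$ be an isotropic subspace of dimension $r\in\{1,2\}$ and let $P$ be its stabilizer. For a representation $\rho$ of $\GL(Y)$ and a representation $M$ of $\U(Y^\perp/Y)$, the representation $\rho\rtimes M$ consists of sections of a bundle on $P\backslash G$. By Witt's theorem, $H$ has an open orbit on $P\backslash G$, formed by the subspaces not contained in $W$. Its complement is a closed orbit or is empty.

For $r=1$, a point of the open orbit is $\C(e+w)$, where $w\in W$ and $\langle w,w\rangle=-\eps$. Its stabilizer is $H_0:=\U(W\cap w^\perp)$, which we identify with $\U(Y^\perp/Y)$.

\begin{proposition}\label{Orb}
Let $M$ be any representation of $\U(Y^\perp/Y)$.
\begin{itemize}
\item[\rm(i)] Let $r=1$ and let $\chi$ have non-negative exponent. If $\phi\in B(\chi\rtimes M,\tau)$ vanishes on the sections compactly supported in the open orbit, then $\phi=0$.
\item[\rm(ii)] Let $r=2$ and let $L$ be as in \eqref{GL2}, with good numbers $b<b'\le a'<a$. Then $B(L\rtimes M,\tau)=0$.
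\end{itemize}
\end{proposition}
\begin{proof}
Write $\rho$ for $\chi$ or $L$, and $\delta_S$ for $|\det\operatorname{Ad}|$ on a group $S$. An element $\phi$ of $B(\rho\rtimes M,\tau)$ is an $H$-invariant vector-valued distribution on $P\backslash G$. Suppose that it is non-zero on the open orbit, or that it is non-zero and supported on the closed orbit. Take $Y$ in this orbit, with stabilizer $S\subset H$ and complexified conormal space $CN$. The transversal symbol and Frobenius descent (\cite{KV}; compare \cite[Chapter 1]{Gou}) give, for some $j\ge0$, a non-zero continuous $S$-invariant functional on
\begin{equation}\label{Frob}
(\rho\otimes M)\,\delta_P^{1/2}\otimes\Sym^j(CN)\otimes\widetilde\tau\otimes\delta_S^{-1}.
\end{equation}

We compare this with Casselman's criterion \cite[Chapters 4 and 5]{Wal}. Let $Z\subset W$ be isotropic, with stabilizer $Q\subset H$ and unipotent radical $U_Q$. For $t>0$, let $t_Z$ act by $t$ on $Z$, by $t^{-1}$ on a dual isotropic subspace, and trivially on the orthogonal complement of the two. If $\ell\ne0$ is a continuous $U_Q$-invariant functional on $\widetilde\tau$ with $\ell\circ t_Z=t^s\delta_Q^{1/2}(t_Z)\ell$, then $\re s\ge0$.

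\emph{The closed orbit.} Take $Z=Y$, so that $S=Q$. The group $U_Q$ acts trivially on all factors of \eqref{Frob} except $\widetilde\tau$. The element $t_Z$ acts on $\rho\otimes M$ by $t^u$ with $\re u\ge0$. The normal space is $\Hom(Y,\C e)$, so $t_Z$ acts on $CN$ by $t$. Also
$$\delta_P(t_Z)=t^{2r(n+1-r)},\qquad\delta_Q(t_Z)=t^{2r(n-r)}.$$
We obtain a functional $\ell$ with $s=-u-j-r$, which is impossible. This proves (i), and in (ii) it leaves only the open orbit.

\emph{The open orbit for $r=2$.} Write $Y=Z\oplus\C(e+w)$, where $Z=Y\cap W$ is a line and $w\perp Z$. Choose the dual line orthogonal to $w$. Then $S$ contains $U_Q$ and $t_Z$, and
$$\delta_P(t_Z)=\delta_S(t_Z)=\delta_Q(t_Z)=t^{2(n-1)} .$$
Both $U_Q$ and $t_Z$ act trivially on $M$. On $Y$, the group $U_Q$ acts by unipotent matrices fixing $Z$, and $t_Z$ acts by $\mathrm{diag}(t,1)$. So $L$ has a filtration on whose quotients $U_Q$ acts trivially and $t_Z$ acts by $t^u$ with $u\ge1$. Restrict the functional on \eqref{Frob} to the first step of the filtration on which it is non-zero. This gives a functional $\ell$ with $s=-u$, which is again impossible.
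\end{proof}

\begin{corollary}\label{Replace}
If $\chi$ has non-negative exponent, there is an injection
$$B(\chi\rtimes M,\tau)\hookrightarrow\Hom_{H_0}(M\,\widehat\otimes\,\widetilde\tau,\C).$$
It is bijective if the exponent is large enough. In particular, if $B(\chi\rtimes M,\tau)\ne0$, then $B(\chi'\rtimes M,\tau)\neq0$ for some $\chi'$ in general position and of positive exponent.
\end{corollary}
\begin{proof}
Restrict to the open orbit and apply Proposition \ref{Orb}(i) and Frobenius descent. Conversely, a functional $\mu$ on the right is the image of the pairing
$$(f,v)\mapsto\int_{H_0\backslash H}\mu\big(f(h)\otimes\widetilde\tau(h)v\big)\,dh,$$
provided that this converges and is continuous; compare \cite{JSZ}. Let $u$ be the exponent of $\chi$. By moderate growth, the integrand is bounded by continuous seminorms of $f$ and $v$ times $(1+\|h^{-1}w\|)^{C-u}$, where $C$ does not depend on $\chi$. So both properties hold for large $u$.
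\end{proof}

The next corollary says that an $H$-map survives when an arc is lengthened, even if the arc passes over a mark.

\begin{corollary}\label{Enter}
Let $[b,a]$ be an arc of a standard module $\Delta$ that does not lie in the interior of another arc. Then the map $\phi\mapsto\phi^+$ at $c=a+\hf$ and the map $\phi\mapsto\phi^-$ at $c=b-\hf$ are injective on $B(\Delta,\tau)$.
\end{corollary}
\begin{proof}
By \S\ref{Conv} we may move $\chi_{a,b}$ to the first place and write $\Delta=\chi_{a,b}\rtimes M$. Let $y$ span $Y$. The map $f\mapsto\big(g\mapsto f(g)\otimes g^{-1}y\big)$ embeds $\chi_{a+1,b}\rtimes M$ in $\Delta\otimes V$. By its infinitesimal character, the image lies in $E_c\Delta$.

On this image, $\phi^+$ is the map $f\mapsto\phi(qf)$, where $q(g):=e^*(g^{-1}y)$. The function $q$ has no zeros over the open orbit. Hence, if $\phi^+=0$, then $\phi$ vanishes on all sections compactly supported there, and $\phi=0$ by Proposition \ref{Orb}(i). The second assertion is the mirror image of the first.
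\end{proof}

\section{Proof of the main result}\label{Proof}

In \S\ref{SecRed} we reduce Theorem \ref{Main} to a statement about finite diagrams. In \S\ref{SecNec1} we prove the necessary conditions that come from the orbit analysis. In \S\ref{SecMoves} we define moves that simplify a diagram. They are used in \S\ref{SecSuf} to prove sufficiency, and in \S\ref{SecNec2} to prove that (M) is necessary.

\subsection{Reduction to diagrams}\label{SecRed}

\begin{proposition}
It is enough to prove Theorem \ref{Main} when $\tau=\Pi'$.
\end{proposition}
\begin{proof}
Let $\tau=\Pi$. Put $V^+:=V\oplus\C e'$ with $\langle e',e'\rangle=-\eps$. Take $\chi$ in general position and of large exponent. Corollary \ref{Replace}, applied to $G\subset\U(V^+)$, gives
$$\Hom_H(\Pi,\Pi')\cong\Hom_G(\chi\rtimes\widetilde{\Pi'},\widetilde\Pi).$$
The representation $\chi\rtimes\widetilde{\Pi'}$ is irreducible, and the new pair is non-resonant. Conditions (G), (N) and (M) are unchanged. The list in (S) is reversed, which preserves the parity of each position because the list has odd length. The roles of the two groups are exchanged and $\eps$ is replaced by $-\eps$. So (S) is unchanged as well.
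\end{proof}

From now on $\pi=\Pi$ and $\tau=\Pi'$.

\begin{proposition}
If $B(\pi,\tau)\neq0$, then {\rm(G)} holds.
\end{proposition}
\begin{proof}
By non-resonance, a non-good entry of $\pi$ never passes an entry of $\tau$ when it is moved by $\pm1$. By Theorem \ref{Vogan}(i) and Corollary \ref{Stab}(i), we may therefore assume that the non-good entries are distinct. For the same reason they contain no descent, since its collision would kill $\pi$ without changing $\dim B$.

Let $C$ be a non-good class modulo $\Z$. The partners of its entries lie in $-C$. If $C\ne-C$, the absence of descents says that $a\mapsto a^*$ is increasing on $C$.

Suppose that $C=-C$ and let $a$ be the smallest entry in $C$. If $a^*$ were not the next entry, then $a^*$ and its predecessor would form a descent. Continuing in this way, we see that all partners in $C$ are consecutive.

In both cases there are no entries $a<a'$ in $C$ that belong to different characters and satisfy $a^*>a'^*$. By \S\ref{Conv}, this is condition (G).
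\end{proof}

We now assume (G) and fix the non-good characters of $\pi$ and $\tau$.

\begin{definition}
A \textbf{diagram} is a finite linearly ordered set of \textbf{letters} and \textbf{marks}. Some disjoint couples of letters are joined by arcs. The remaining letters, called signs, and all the marks are labelled $+$ or $-$.
\end{definition}

From here on the word ``sign'' refers only to letters. The diagram of $(\pi,\tau)$ has the good entries of $\pi$ as its letters and those of $\tau$ as its marks. Equal entries are separated as explained after Theorem \ref{Vogan}. We call $(\pi,\tau)$ a \textbf{realization} of its diagram. Conditions (S), (N) and (M) depend only on the diagram.

\begin{proposition}\label{Diag}
The number $m(D):=\dim B(\pi,\tau)$ is the same for all realizations of a diagram $D$.
\end{proposition}
\begin{proof}
Given two realizations, take a third whose good entries are distinct and lie to the right of those of both. Move its entries to the left, starting with the lowest, until each reaches its place in one of the given realizations. Every step is covered by Theorem \ref{Vogan}(i) and Corollary \ref{Stab}(i).
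\end{proof}

It remains to prove the following.

\begin{theorem}\label{DiagThm}
$m(D)\ne0$ if and only if $D$ satisfies {\rm(S)}, {\rm(N)} and {\rm(M)}.
\end{theorem}

\subsection{First necessary conditions}\label{SecNec1}

\begin{proposition}\label{Sign}
Let $\Delta$ be the standard module of $\pi$. If $B(\Delta,\tau)\ne0$, then {\rm(S)} holds.
\end{proposition}
\begin{proof}
Move the good characters of $\Delta$ in front of the others. By Corollary \ref{Replace}, we may replace the first one by a character in general position, and then move the new character behind the remaining good ones. Repeating this, we remove all arcs without changing the signs. Now apply Theorem \ref{GGP}.
\end{proof}

\begin{proposition}\label{Nest}
Let $m(D)\ne0$. Then $D$ satisfies {\rm(N)}. Moreover, if two consecutive letters are signs lying inside an arc, then there is a mark between them.
\end{proposition}
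\begin{proof}
Suppose that (N) fails. Choose arcs $[b',a']\subset[b,a]$ with no third arc between them in the order of inclusion. By \S\ref{Conv}, the characters of the standard module can be rearranged so that these two are adjacent. Thus $\pi$ is a quotient of
$$I:=\chi_1\times\dots\times\chi_k\times(\chi_{a,b}\times\chi_{a',b'})\rtimes M,$$
where the $\chi_i$ have positive exponent.

Suppose instead that (N) holds and the second assertion fails. The two signs are opposite by Proposition \ref{Sign}, so there is a realization in which they lie at the same point $a'$. Then $\pi_0$ is a direct summand of $\chi_{a',a'}\rtimes\pi_{00}$, where $\pi_{00}$ is the limit of discrete series formed by the other signs. So $\pi$ is again a quotient of a representation $I$ as above, now with $b'=a'$.

In both cases, consider the subrepresentation of $I$ induced from the kernel in \eqref{GL2}. It has the composition factors of a standard module in which the exponents $a-b$ and $a'-b'$ are replaced by $a-b'$ and $a'-b$. This strictly decreases the Euclidean norm of the vector of exponents. Hence $\pi$ is not among these composition factors \cite[IV.4.13]{BW}, and $\pi$ is a quotient of $\chi_1\times\dots\times\chi_k\times L\rtimes M$.

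As in the previous proof, replace $\chi_1,\dots,\chi_k$ in turn by characters in general position and move them behind $L$. We obtain $B(L\rtimes M',\tau)\ne0$ for some $M'$. This contradicts Proposition \ref{Orb}(ii).
\end{proof}

\subsection{Moves}\label{SecMoves}

Let $D$ satisfy (N). A pair of brackets is a \textbf{leaf} if there is no other pair inside it. A leaf is formed by two consecutive letters. The first is a left end or a sign, and the second is a right end or a sign. Unless both are signs, they form a descent.

\begin{definition}
$ $
\begin{itemize}
\item An \textbf{exit move} takes a mark that lies inside an arc, next to one of its ends, and carries it across this end.
\item A \textbf{left move} applies to a leaf that contains a mark and whose first letter is a left end. It carries all the marks of the leaf to the left of the two letters, and interchanges the letters. If the two letters form an arc, they are instead replaced by two opposite signs.
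\item A \textbf{right move} is the mirror image of a left move.
\end{itemize}
\end{definition}

Moves preserve (N), and they never change the relative order of the existing signs and marks. When an arc is replaced by two signs, these are adjacent in the list of (S), and we label them as (S) prescribes. So moves preserve (S) as well.

A choice of distinct marks, one inside each of some given pairs, will be called a system of \textbf{representatives}.

\begin{lemma}\label{Flat}
Let $J$ be a balanced segment of the bracket word whose pairs have a system of representatives. There is a sequence of moves after which $J$ has the same number of pairs, all of them are leaves, and they still have a system of representatives. These moves take place strictly between the first and last letters of $J$, and they remove no arc.
\end{lemma}
\begin{proof}
Suppose that some pair in $J$ is not a leaf. Choose such a pair $A$ all of whose subpairs are leaves, and let $y$ be its representative. If $A$ contains two or more leaves, then $y$ lies to the right of the first or to the left of the last. If $A$ contains only one leaf, then $A$ reads \texttt{(())}, so both letters of the leaf are ends of arcs. If $y$ lies in this leaf, we permute the representatives among the marks of the leaf so that $y$ is the rightmost one, and carry $y$ out by an exit move. By symmetry, we may thus assume that $y$ lies to the right of the first leaf $A_1$ of $A$.

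The opening bracket of $A_1$ directly follows another opening bracket, so it comes from a left end. Apply the left move to $A_1$. If the second letter of $A_1$ is a sign, it remains inside an arc. Whether that letter is a right end or a sign, the bracket word changes in the same way: the first three brackets of $A$ change from \texttt{(()} to \texttt{()(}.

The first two of these brackets now form a leaf, which contains the old representative of $A_1$. The third is matched with the closing bracket of $A$, and this pair contains $y$. All other pairs keep their representatives. The number of inclusions between pairs has dropped, so the process ends.
\end{proof}

\subsection{The Key Lemma and sufficiency}\label{SecSuf}

\begin{lemma}[Key Lemma]\label{Key}
Let $\pi,\pi_1,\Delta,\Delta_1$ and $c$ be as in Theorem \ref{Vogan}(iii), and let $c$ be an entry of $\tau$ of multiplicity one. Suppose that the maps $\phi\mapsto\phi^+$ and $\phi\mapsto\phi^-$ at $c$ are both injective on $B(\Delta_1,\tau)$. If $B(F_c\pi_1,\tau)\ne0$ or $B(E_c\pi_1,\tau)\neq0$, then $B(\pi,\tau)\ne0$.
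\end{lemma}
\begin{proof}
By mirror symmetry, assume that there is a non-zero $\phi\in B(M,\tau)$, where $M:=F_c\pi_1$. The entry $c-\hf$ of $M$ is double, so Corollary \ref{Res} applies. In particular, $\psi:=\phi^+$ is a non-zero $H$-map on $E_cM=\theta\pi_1$.

On $M\otimes V\otimes V$ consider three operators: $X_1:=X\otimes1$, the operator $X_2$ which is $X$ for the module $M\otimes V$, and the flip $s$ of the two copies of $V$. By the definition of $X$,
\begin{equation}\label{Hecke}
X_2=sX_1s+s .
\end{equation}
All three preserve $E_cE_cM$, which is a component for a generalized infinitesimal character. On it $X_1-c$ and $X_2-c$ are nilpotent. It is non-zero, since it maps onto $E_c\pi_1$.

\medskip
Step 1. $\psi\circ(X-c)=0$, and $\psi$ vanishes on the socle of $\theta\pi_1$.

The nilpotent endomorphism $X-c$ of $\theta\pi_1$ is non-zero. Otherwise \eqref{Hecke} would give $X_2-c=s$ on $E_cE_cM$, and $s$ is invertible. By Theorem \ref{Vogan}(iii), $X-c$ is therefore the counit $\kappa:\theta\pi_1\to\pi_1$ followed by an isomorphism onto the socle. So $\psi\circ(X-c)=\eta\circ\kappa$ for some $\eta\in B(\pi_1,\tau)$, and it is enough to show that $\eta=0$.

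The map adjoint to $\kappa$ is an isomorphism from $M$ onto $F_c\pi_1\subset\pi_1\otimes V^*$. Its composition with $\eta^-$ is
$$v\mapsto\eta\big(\kappa\,p(v\otimes e)\big)=\psi\big((X-c)p(v\otimes e)\big),$$
which is zero by Corollary \ref{Res}. Thus $\eta^-=0$. Since $B(\pi_1,\tau)\subset B(\Delta_1,\tau)$, the hypothesis gives $\eta=0$.

\medskip
Step 2. $\psi^+=0$.

The map $\psi^+$ is the restriction of $\phi\otimes e^*\otimes e^*$ to $E_cE_cM$, so $\psi^+\circ s=\psi^+$. By Step 1, $\psi^+\circ X_1=c\,\psi^+$. Now \eqref{Hecke} gives $\psi^+\circ(X_2-c)=\psi^+$. As $X_2-c$ is nilpotent, $\psi^+=0$.

\medskip
Step 3. $\psi$ is non-zero on a copy of $\pi$ in the middle layer.

Let $\bar\psi\neq0$ be the pullback of $\psi$ to $\theta\Delta_1$, and let $K$ be the kernel of $\kappa:\theta\Delta_1\to\Delta_1$. Suppose that $\bar\psi$ vanishes on $K$. Then $\bar\psi=\xi\circ\kappa$ with $0\ne\xi\in B(\Delta_1,\tau)$. By naturality and Step 2, $\xi^+\circ E_c(\kappa)=\bar\psi^+=0$. Since $E_c(\kappa)$ is onto, $\xi^+=0$, contrary to the hypothesis.

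So $\bar\psi|_K\ne0$. By Step 1, this map factors through the image of $K$ in the middle layer of $\theta\pi_1$. That image is a non-zero semisimple quotient of $\Delta$, hence is isomorphic to $\pi$.
\end{proof}

\begin{corollary}\label{Back}
Let $D$ satisfy {\rm(S)} and {\rm(N)}, and let $D'$ be obtained from $D$ by a move. If $m(D')\neq0$, then $m(D)\ne0$.
\end{corollary}
\begin{proof}
Consider an exit move across a right end. Realize $D'$ by $(\pi',\tau)$ with distinct good entries, with this end at $a$, the mark at $c=a+\hf$, and no letter at $a+1$. Then $(E_c\pi',\tau)$ realizes $D$. By Corollary \ref{Enter} and naturality, $\phi\mapsto\phi^+$ embeds $B(\pi',\tau)$ in $B(E_c\pi',\tau)$. Left ends are symmetric.

Now consider a left move. After some exit moves across the first letter, we may assume that the leaf contains exactly one mark. Realize $D$ by $(\pi,\tau)$ with distinct good entries, with the mark at $c$ and the two letters at $c\pm\hf$. Let $\pi_1$ have the same entries as $\pi$, with arcs and signs as in $D'$. Then $(E_c\pi_1,\tau)$ realizes $D'$, so $B(E_c\pi_1,\tau)\ne0$. It remains to check the injectivity hypothesis of the Key Lemma.

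If the two letters are ends of different arcs, then in $\pi_1$ the entry $c-\hf$ is a right end and $c+\hf$ is a left end. Both maps are then injective by Corollary \ref{Enter}.

Otherwise $c-\hf$ is a sign of $\pi_1$. The list in (S) for $(\pi_1,\tau)$ is obtained from the list for $D'$ by transposing this sign with the mark. So $(\pi_1,\tau)$ violates (S), and $B(\Delta_1,\tau)=0$ by Proposition \ref{Sign}.

Right moves are symmetric.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{DiagThm}]
Let $D$ satisfy (S), (N) and (M). By Corollary \ref{Back} and Theorem \ref{GGP}, it is enough to remove all arcs by moves.

Apply Lemma \ref{Flat} to the whole bracket word. Now every pair is a leaf and contains a mark. In particular, the arcs are disjoint. Apply the left move to the first leaf of an arc. Either the arc disappears, or its first sign leaves it. In both cases one leaf disappears and the others keep their marks. Repeat this until no arcs remain.
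\end{proof}

\subsection{Necessity of the matching condition}\label{SecNec2}

\begin{lemma}\label{Sweep}
Let $B(\pi,\tau)\ne0$ and let $\alpha<\beta$ be good numbers. Suppose that $[\alpha,\beta]$ contains $t$ good entries of $\pi$ and $l$ marks. Then there is a composition $\Phi$ of functors $E_c$, with $\alpha<c<\beta$, such that $\Phi\pi\ne0$ and $\beta$ is an entry of $\Phi\pi$ of multiplicity at least $t-l$.
\end{lemma}
\begin{proof}
Start with $M=\pi$ and go through $c=\alpha+\hf,\dots,\beta-\hf$ in this order. As long as the multiplicity of $c-\hf$ in $M$ exceeds that of $c$ in $\tau$, Corollary \ref{Stab}(ii) gives $B(E_cM,\tau)\ne0$. Replace $M$ by a composition factor of $E_cM$ that has a non-zero $H$-map to $\tau$, and continue. At the end, at most $l$ of the $t$ entries remain below $\beta$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{DiagThm}]
Let $m(D)\ne0$. Conditions (S) and (N) hold by Propositions \ref{Sign} and \ref{Nest}. Suppose that (M) fails.

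If every pair contained at least as many marks as pairs, counting itself, we could choose representatives from the inside out. So there is a minimal pair $J$ that contains $d$ pairs and fewer than $d$ marks. Its $d-1$ proper subpairs have a system of representatives. Hence $J$ contains exactly $d-1$ marks. By Proposition \ref{Nest}, $J$ is not a leaf formed by two signs. Let $t$ be the number of letters of $J$, including the first and the last.

Add an auxiliary mark inside $J$, to represent $J$ itself, and apply Lemma \ref{Flat}. In the resulting diagram, these $t$ letters form $d$ leaves, each containing exactly one mark.

We claim that all $d$ leaves are descents. This needs proof only for a leaf formed by two signs. In $D$ there was a leaf between these two signs. It was a proper subpair of $J$, so it contained a genuine mark. Moves do not change the relative order of signs and marks. Therefore in $D$ the two signs are separated by exactly one mark and by no other sign. By (S) their labels are equal, which proves the claim.

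Realize $D$ by $(\pi,\tau)$ with distinct good entries, and let $\alpha,\beta$ be the positions of the first and last letters of $J$. Let $\pi'$ have the same entries as $\pi$, with the arcs and signs of the resulting diagram. Apply Theorem \ref{Vogan}(i) and (iii) to each left or right move. We find that $\pi$ is a subquotient of $\Psi\pi'$, where $\Psi$ is a composition of functors $E_c$ and $F_c$ with $\alpha<c<\beta$.

Take $\Phi$ from Lemma \ref{Sweep}, with $l=d-1$. By exactness, $\Phi\Psi\pi'\ne0$. Let $\Theta$ be the family attached to $\pi'$ by Theorem \ref{Vogan}(ii). The class of $\Phi\Psi\pi'$ is a sum of terms $\Theta(\mu)$. In each term, at least $t-d+1$ of the $t$ coordinates that belong to $J$ are equal to $\beta$.

On the other hand, the $d$ descents join these $t$ coordinates into $t-d$ blocks, and $\Theta$ is antisymmetric in the coordinates of each block. In each term, two of the equal coordinates lie in the same block. So every term is zero, and $\Phi\Psi\pi'=0$. This contradiction proves (M), and completes the proof of Theorems \ref{DiagThm} and \ref{Main}.
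\end{proof}

\end{document}
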